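\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\bfr}{\mathbf r}
\newcommand{\lowm}{{\underline{\mathrm m}}}
\newcommand{\upm}{{\overline{\mathrm m}}}
\DeclareMathOperator{\Tube}{Tube}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Generalized Lelong numbers via almost monotonicity]{Generalized Lelong numbers and intersection of currents via almost monotonicity}
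\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a K\"ahler submanifold $V$ of a complex manifold $X$, an open set $B\Subset V$, and a positive plurisubharmonic current $T$ near $\overline B$. V.-A. Nguy\^en has attached to these data generalized Lelong numbers, and has used them to intersect positive closed currents. We give short, self-contained proofs of three of his results.

Firstly, the generalized Lelong numbers exist, are intrinsic, and have a logarithmic description. The proof rests on one integration by parts and Gronwall's lemma. It needs no approximation of $T$ by smooth forms, only Lipschitz regularity near $\partial B$.

Secondly, we deduce his criterion for the existence of the Dinh--Sibony product of positive closed currents on a compact K\"ahler manifold.

Finally, we deduce his criterion for the continuity of this product.
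\end{abstract}

\maketitle

\section{Introduction}

In this article $X$ is a complex manifold of dimension $k$, and $\dc$ is normalized so that $\ddc=\frac i\pi\partial\bar\partial$.

\begin{definition}
A $(p,p)$-current $T$ is \emph{positive} if it is nonnegative on strongly positive test forms. It is \emph{plurisubharmonic} if $\ddc T$ is positive, and \emph{pluriharmonic} if $\ddc T=0$.
\end{definition}

\subsection{Purpose of this work}
Let $V\subset X$ be a submanifold of dimension $l<k$. Nguy\^en \cite{N25} answers the following questions.

\smallskip
\noindent{\bf Problem 1.} \emph{Do the normalized masses of a positive plurisubharmonic current on shrinking tubes around $V$ converge? Are the limits independent of the way a neighborhood of $V$ is mapped to the normal bundle?}

\smallskip
\noindent{\bf Problem 2.} \emph{Which conditions on such masses guarantee that positive closed currents can be intersected, and that the intersection varies continuously?}

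\smallskip
The answer to Problem 1 is the first main result of that paper (Theorems 2.5 and 2.7), on which the others are built. The answers to Problem 2 are its fourth and fifth main results (Theorems 2.18 and 2.21). We prove these theorems using only textbook properties of positive currents. The second and third groups of results of \cite{N25}, on horizontal dimension and cohomology classes, are neither used nor reproved here.

\smallskip
\noindent{\bf Notation.} We write $\pi:\E\to V$ for the normal bundle of $V$, and $A_\lambda$ for multiplication by $\lambda\in\C^*$ in its fibers. The pull-back of a form $\Phi$ to $V$ is $\Phi|_V$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ do not depend on the radii or on the regularization parameters.

\subsection{Lelong numbers at a point and along a linear subspace}
For $V=\{0\}\subset\C^k$, the quantity $r^{-2(k-p)}\int_{|z|<r}T\wedge(\ddc|z|^2)^{k-p}$ increases with $r$, so it has a limit at $0$. This is due to Lelong \cite{L} for positive closed currents and to Skoda \cite{Sk} for positive plurisubharmonic ones; see \cite[Chapter III]{D} for general weights. Alessandrini and Bassanelli \cite{AB} defined one such number along a linear subspace. For a general $V$ there is no holomorphic tubular neighborhood, and the logarithm of the distance to $V$ is not plurisubharmonic.

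\subsection{Tangent currents and the Dinh--Sibony product}
Dinh and Sibony \cite{DS} map a neighborhood of $V$ to $\E$ by a non-holomorphic \emph{admissible map} $\tau$. The limit values of $(A_\lambda)_*\tau_*T$ as $\lambda\to\infty$ are the \emph{tangent currents} to $T$ along $V$. They exist when $T$ is positive closed, $X$ is K\"ahler and $\supp T\cap V$ is compact. Vu \cite{Vu} replaced the K\"ahler form by a Hermitian form on $X$ whose powers are $\ddc$-closed along $V$.

\begin{definition}[\cite{DS}]\label{D:product}
Let $T_1,\ldots,T_m$ be positive closed currents on $X$, and take for $V$ the diagonal $\Delta\simeq X$ of $X^m$. If $(A_\lambda)_*\tau_*(T_1\otimes\cdots\otimes T_m)$ converges as $\lambda\to\infty$ to $\pi^*R$, with $R$ positive closed, then the product $T_1\curlywedge\cdots\curlywedge T_m$ \emph{exists} and equals $R$.
\end{definition}

In the language of \cite{DS}, this says that the tangent current is unique and has minimal horizontal dimension.

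\subsection{Earlier proofs}
The solution of Problem 1 in \cite{N25} adapts the memoir \cite{N21}. It works on $\E$ with the current $\tau_*T$, which is neither positive nor of pure bidegree. It needs several Lelong--Jensen formulas with boundary terms, families of mass indicators, an approximation of $T$ by smooth forms, and a long analysis of $\ddc\tau_*T-\tau_*\ddc T$. The recent articles \cite{CNS,DNN} also rely on \cite{N21}.

For Problem 2, \cite{N25} uses in addition the uniqueness theorem of Nguy\^en--Truong \cite{NT} and the super-potential kernels of \cite{DNV}. Ahn \cite{A25}, \cite[Theorem 6.1]{A26} has given a different, local treatment based on King's residue formula. His hypothesis is an inductively defined integrability condition.

\subsection{Method and organization of the article}
We do the main computation on $X$, where $T$ is positive, and we extend forms from $V$ to $X$ arbitrarily. The extension of a closed form need not be closed. However, its derivatives are $O(r)$ in the metric in which the tube of radius $r$ has unit size. So the classical monotonicity argument holds up to an error that Gronwall's lemma absorbs. The map $\tau$ enters afterwards, through a pointwise comparison of forms, and $\ddc\tau_*T$ never appears.

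Several ingredients come from earlier work. The truncated logarithmic weights are those of the Lelong--Skoda--Demailly method. Almost monotonicity is a standard device of geometric measure theory \cite[\S17]{Si}. The gluing in Lemma \ref{L:rho} is classical, cf.\ \cite{DP}. Comparing admissible maps by rescaling comes from \cite{DS,KV}, and imposing closedness only along $V$ appears in \cite{Vu,N21}. In Proposition \ref{P:Dini} we identify the tangent current by testing it against a regularization of $(\ddc\log|z|^2)^n$, as Ahn does in \cite{A25}. Dini conditions for uniqueness go back to \cite{BDM}.

Section \ref{S:results} states the results and Section \ref{S:background} gives the background. Sections \ref{S:Jensen} and \ref{S:finite} contain the main argument. The three theorems are deduced in Sections \ref{S:Lelong}, \ref{S:intersection} and \ref{S:continuity}.

\section{The generalized Lelong numbers and the main results}\label{S:results}

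\subsection{The generalized Lelong numbers}
Let $B\Subset V$ be an open set with piecewise $\Cc^2$ boundary, possibly empty. Let $\omega$ be a Hermitian form on $V$, $h$ a Hermitian metric on $\E$, and $\tau$ an admissible map near $\overline B$ (Definition \ref{D:adm}). On $\E$ put
$$\varphi(y):=\|y\|_h^2,\qquad \beta:=\ddc\varphi,\qquad \alpha_\epsilon:=\ddc\log(\varphi+\epsilon^2),\qquad \alpha:=\alpha_0,$$
and $\Tube(B,r):=\pi^{-1}(B)\cap\{\varphi<r^2\}$. All radii are at most a small fixed $\bfr>0$. Fix $0\le p\le k$ and set
$$n:=k-l,\qquad N:=k-p,\qquad \lowm:=\max(0,l-p),\qquad \upm:=\min(l,N).$$
For a form of bidegree $(j,j)$ we always write $q:=N-j$. Note that $j\ge\lowm$ implies $q\le n$. For a real $(p,p)$-current $T$ of order $0$ and a real smooth $(j,j)$-form $\theta$ near $\overline B$ in $V$, define
\begin{align*}
\nu(T,\theta,r)&:=r^{-2q}\int_{\Tube(B,r)}\tau_*T\wedge\pi^*\theta\wedge\beta^q,\\
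\kappa^\bullet(T,\theta,r)&:=\limsup_{s\to0}\int_{\Tube(B,r)\cap\{\varphi>s^2\}}\tau_*T\wedge\pi^*\theta\wedge\alpha^q,\\
\kappa(T,\theta,r)&:=\lim_{\epsilon\to0}\int_{\Tube(B,r)}\tau_*T\wedge\pi^*\theta\wedge\alpha_\epsilon^q\qquad\text{(when the limit exists).}
\end{align*}

\subsection{First main result: existence}

\begin{theorem}\label{T:A}
Let $T$ be a positive $(p,p)$-current on a neighborhood of $\overline B$ in $X$, with Lipschitz coefficients near $\partial B$. Assume one of the following:
\begin{itemize}
\item[(SH)] $T$ is plurisubharmonic and $\omega$ is K\"ahler;
\item[(CL)] $T$ is closed and $\ddc\omega^i=0$ for $\lowm\le i<\upm$.
\end{itemize}
Let $\theta$ be a closed real smooth $(j,j)$-form near $\overline B$ in $V$, with $\lowm\le j\le\upm$. Then for all $h$ and $\tau$:
\begin{enumerate}
\item The limit $\nu(T,\theta):=\lim_{r\to0}\nu(T,\theta,r)$ exists, is finite, and does not depend on $\tau$.
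\item The integral defining $\kappa^\bullet(T,\theta,r)$ converges absolutely, the limit $\kappa(T,\theta,r)$ exists, and
$$\kappa(T,\theta,r)=\nu(T,\theta)+\kappa^\bullet(T,\theta,r).$$
In particular $\kappa^\bullet(T,\theta,r)\to0$ and $\kappa(T,\theta,r)\to\nu(T,\theta)$ as $r\to0$.
\item If $T$ is closed, then for $0<s<r$,
$$\nu(T,\theta,r)-\nu(T,\theta,s)=\kappa^\bullet(T,\theta,r)-\kappa^\bullet(T,\theta,s)+O(r).$$
\item Let $T_a$ be positive currents, pluriharmonic in case {\rm(SH)} and closed in case {\rm(CL)}. Suppose that $T_a\to T$ on a neighborhood of $\overline B$, with bounded Lipschitz norms on a neighborhood of $\partial B$. Then $\kappa(T_a,\theta,r)\to\kappa(T,\theta,r)$ for all small $r$ outside a countable set.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems 2.5 and 2.7 of \cite{N25} assume that $\tau$ is strongly admissible and that $T=T^+-T^-$. Here $T^\pm$ are limits of positive plurisubharmonic, pluriharmonic or closed forms $T_a^\pm$ that are bounded in $\Cc^1$, $\Cc^2$ or $\Cc^3$ near $\partial B$. Such a $T$ is Lipschitz near $\partial B$, so Theorem \ref{T:A} covers all these variants at once. In (3) the corona between the two tubes includes its inner boundary, which matters for at most countably many $s$.
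\end{remark}

\begin{remark}
Our $\kappa$ is that of \cite[Definition 2.2]{N25}. Definition 2.1 there offers a second reading for $j>l-p$: the limit of the ordinary integrals of $\tau_*(T^+_a-T^-_a)\wedge\pi^*\theta\wedge\alpha^q$, provided it does not depend on the approximation. These integrals equal $\kappa(T_a^+-T_a^-,\theta,r)$ by dominated convergence, since $q<n$. So (4), applied to $T^\pm$, shows that the two readings agree in the closed and pluriharmonic classes.

In the plurisubharmonic class the second reading does depend on the approximation. Take $V=\{0\}\subset\C^2$, $T=[z_2=0]$ and $R_\delta=\frac12\ddc\log(|z_2|^2+\delta^2)$. As $\delta\to0$, $R_\delta\to T$ and $R_\delta\wedge\alpha$ tends to twice the Dirac mass at $0$. Let $u_a=(|z|^2+e^{-a^2})^{1/a}$. If $\delta_a\to0$ fast enough, the positive plurisubharmonic forms $u_aR_{\delta_a}$ also tend to $T$, but $u_aR_{\delta_a}\wedge\alpha\to0$ because $u_a(0)\to0$.
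\end{remark}

\subsection{Second main result: a criterion for wedgeability}\label{SS:second}
Here $(X,\omega)$ is compact K\"ahler of dimension $k$. Let $m\ge2$, and let $T_i$ be a positive closed $(p_i,p_i)$-current for $1\le i\le m$, with $p_i\ge1$ and $p:=\sum p_i\le k$. As in \cite{N25}, $\T:=T_1\otimes\cdots\otimes T_m$ is taken to be positive; this is automatic for strongly positive $T_i$. We use the above definitions in $X^m$ with $V=B=\Delta\simeq X$, and put
$$L:=-\log\dist(\cdot,\Delta),\qquad J:=\{j:\ k-p<j\le k-\max_ip_i\}.$$

\begin{theorem}\label{T:B}
If $\kappa^\bullet(L\T,\omega^j,\bfr)<\infty$ and $\nu(\T,\omega^j)=0$ for all $j\in J$, then $T_1\curlywedge\cdots\curlywedge T_m$ exists.
\end{theorem}

\subsection{Third main result: continuity of the product}

\begin{theorem}\label{T:C}
Let $\T_a=T_{1,a}\otimes\cdots\otimes T_{m,a}$ be as above, with $T_{i,a}\to T_i$ as $a\to\infty$. Suppose that for all $j\in J$,
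$$\vartheta_j(r):=\sup_a\kappa(L\T_a,\omega^j,r)\to0\quad\text{as } r\to0.$$
Then the products $T_{1,a}\curlywedge\cdots\curlywedge T_{m,a}$ and $T_1\curlywedge\cdots\curlywedge T_m$ exist, and the former converge to the latter.
\end{theorem}

\section{Background}\label{S:background}

\subsection{Positive currents}
We use the following facts from \cite[III.1]{D}. Products of positive $(1,1)$-forms are strongly positive. Let $\gamma$ be a Hermitian form. If $\Theta$ is a real $(j,j)$-form, then $C_k|\Theta|_\gamma\,\gamma^j\pm\Theta$ is strongly positive, where $C_k$ depends only on the dimension. Hence, for a positive current $T$ of bidimension $(N,N)$ and a continuous $2N$-form $\Phi$, we have the inequality of measures
\begin{equation}\label{e:trace}
|T\wedge\Phi|\le 2C_k|\Phi|_\gamma\,T\wedge\gamma^N.
\end{equation}
Inequalities between forms will be meant in the strong sense.

\subsection{Rescaling and admissible maps}
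Cover $\overline B$ by finitely many charts $(z,w)\in\C^n\times\C^l$ in which $V=\{z=0\}$. We work on a small neighborhood $U$ of $\overline B$, all data being defined near $\overline U$. In a chart, the frame $\partial/\partial z$ trivializes $\E$, so that $\pi(z,w)=w$ and $A_\lambda(z,w)=(\lambda z,w)$. Put
$$\gamma_r:=\ddc|w|^2+r^{-2}\ddc|z|^2,$$
and let $|\Phi|_r$ be the pointwise norm of a form $\Phi$ for $\gamma_r$. Up to a constant, this is the Euclidean norm of $A_r^*\Phi$. Since $|dz_i|_r\approx r$, every fixed smooth form $\Phi$ satisfies
\begin{equation}\label{e:small}
|\Phi-\pi^*(\Phi|_V)|_r\lesssim r\qquad\text{where } |z|\lesssim r.
\end{equation}

\begin{definition}\label{D:adm}
Let $\tau$ be a $\Cc^1$ diffeomorphism between neighborhoods of $\overline B$ in $X$ and in $\E$, equal to the identity on $V$. We call $\tau$ \emph{admissible} if, in each chart, the map $\tau_\lambda:=A_\lambda\circ\tau\circ A_{1/\lambda}$ satisfies
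$$\|\tau_\lambda-\mathrm{id}\|_{\Cc^1}\lesssim|\lambda|^{-1/2}\quad\text{on compact sets, as }\lambda\to\infty.$$
\end{definition}

Write $\tau=(z',w')$, and let $\nabla_z,\nabla_w$ denote real derivatives. The condition holds as soon as
$$\nabla_zz'=I+O(|z|),\qquad\nabla_wz'=O(|z|^{3/2}),\qquad\nabla_ww'=I+O(|z|).$$
The admissible maps of \cite{DS,N25} satisfy these bounds by definition. The strongly admissible maps of \cite{N25} satisfy them too. Indeed, they are $\Cc^2$ maps with $z'=z+a(w)(z,z)+R$, where $a$ is $\Cc^2$ and $R=O(|z|^3)$. The first and third bounds are then clear, and Taylor's formula for $R$ with a step of size $|z|^{3/2}$ in $w$ gives the second.

\subsection{The function $\rho$ and the forms $\hat\alpha$ and $g_r$}
An \emph{extension} of $\theta$ is any real smooth $(j,j)$-form $\Theta$ on $U$ with $\Theta|_V=\theta$. A partition of unity provides extensions, and also a Hermitian form $\Omega$ extending $\omega$. Next, regard $\varphi$ as a function of $(z,w)$ on each chart of $X$, and glue these functions by a partition of unity. Call the result $\rho$, and put $U_r:=\{\rho<r^2\}\subset U$. From now on $r$ is small.

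\begin{lemma}\label{L:rho}
We have $\rho\approx|z|^2$, and $r^{-2}A_r^*\rho=\varphi+O(r)$ in $\Cc^2$ on compact sets. For a large constant $c$,
$$\hat\alpha:=c\Omega+\ddc\log\rho\ge\Omega\ \text{ on }U\setminus V,\qquad g_r:=c\Omega+r^{-2}\ddc\rho\approx\gamma_r\ \text{ on }U_{2r}.$$
\end{lemma}

\begin{proof}
The normal coordinates of another chart are locally $G(z,w)z$, where $G$ is a holomorphic matrix and $G(0,w)$ is the transition matrix of $\E$. So locally $\rho=\|z\|^2_H$ for a smooth Hermitian matrix $H(z,w)$ with $H(0,w)=h(w)$. This proves the first sentence.

Thus $\rho$ is the squared norm of a holomorphic section $s$ of a Hermitian bundle. At a given point, choose a holomorphic frame in which the metric is the identity up to terms of order two. At that point $\ddc\log\rho$ is the sum of $\ddc\log\sum|s_i|^2\ge0$ and a term bounded by the curvature. This gives the bound on $\hat\alpha$.

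Finally, $A_r^*g_r\to c\pi^*\omega+\beta$ uniformly on $\{\varphi\le5\}$. The limit is positive definite there for large $c$, because $\beta$ is positive definite on the fibers.
\end{proof}

\begin{lemma}\label{L:compare}
We have $\varphi\circ\tau=\rho\,(1+O(\rho^{1/4}))$. If $\Theta$ is any extension of a smooth form $\theta$, then for $\epsilon\ge0$,
\begin{align}
\big|\tau^*(\pi^*\theta\wedge\beta^q)-\Theta\wedge(\ddc\rho)^q\big|_r&\lesssim r^{2q+1/2}&&\text{on }U_{2r},\label{e:cmp1}\\
\big|\tau^*(\pi^*\theta\wedge\alpha_\epsilon^q)-\Theta\wedge(\ddc\log(\rho+\epsilon^2))^q\big|_r&\lesssim r^{1/2}&&\text{on }\{r^2\le\rho+\epsilon^2<4r^2\}.\label{e:cmp2}
\end{align}
\end{lemma}

\begin{proof}
Pull back by $A_r$. Then $\tau$ becomes $\tau_{1/r}=\mathrm{id}+O(r^{1/2})$ in $\Cc^1$, the function $r^{-2}\rho$ becomes $\varphi+O(r)$ in $\Cc^2$, and $\Theta$ becomes $\pi^*\theta+O(r)$. Near the relevant rescaled sets, $\varphi$, $\pi^*\theta$, $\beta$ and $\alpha_{\epsilon/r}$ are uniformly bounded in $\Cc^1$. The three estimates follow.
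\end{proof}

\section{A Lelong--Jensen formula on the ambient manifold}\label{S:Jensen}

Let $T$ be as in Theorem \ref{T:A}, Lipschitz on an open neighborhood $W$ of $\partial B$. Put $Y_r:=\tau^{-1}(\Tube(B,r))$. Choose a smooth function $0\le\chi\le1$ with compact support in $U\cap Y_\bfr$, equal to $1$ near the compact set $B\setminus W$. When two maps $\tau$ are compared, we use one $\chi$ for both. Set
$$S:=\chi T\ge0,\qquad P:=\chi\,\ddc T\ge0.$$
Then $T-S$ is a continuous form near $\overline B$. Since $\supp(d\chi)\cap V\subset W$, the currents $dS-\chi\,dT$ and $\ddc S-P$ have bounded coefficients on $U_{r_0}$ for some small $r_0$. Below, $r\le r_0$.

We need only one mass indicator,
$$M(r):=\int_{U_r}S\wedge g_r^N.$$
By \eqref{e:trace} and Lemma \ref{L:rho},
\begin{equation}\label{e:M}
\int_{U_r}|S\wedge\Phi|\lesssim M(r)\sup_{U_r}|\Phi|_r.
\end{equation}

For $0<\delta<1$, let $\psi$ be a smooth function on $[0,\infty)$ with $\psi(t)=t$ for $t\le1-\delta$, $\psi(t)=1$ for $t\ge1$, and $0\le\psi'\le2$. Define $f$ by $tf'(t)=\psi(t)$ and $f(1)=0$. With $t=\rho/r^2$, put
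$$v_r:=f(t)+\log r^2,\qquad \dot v_r:=r\,\partial_rv_r=2(1-\psi(t))\ge0.$$
These functions are smooth. Outside $U_r$ we have $v_r=\log\rho$ and $\dot v_r=0$. Moreover,
\begin{equation}\label{e:ddcv}
\ddc v_r=\psi(t)\,\ddc\log\rho+t\psi'(t)\,d\log\rho\wedge\dc\log\rho.
\end{equation}
Hence $\eta_r:=c\Omega+\ddc v_r\ge\Omega$. On $U_r$ we have $|\ddc\log\rho|_r+|d\log\rho|_r^2\lesssim1/t$, so that, uniformly in $\delta$,
\begin{equation}\label{e:bounded}
|\dot v_r|+|d\dot v_r|_r+|\ddc v_r|_r\lesssim1\qquad\text{on }U_r.
\end{equation}

In this section and the next, $\lowm\le j\le N$, and $\Theta$ is either $\Omega^j$ or an extension of a closed real $(j,j)$-form. Define
$$G_\Theta(r):=\int S\wedge\Theta\wedge(\ddc v_r)^q,\qquad \tilde\nu_\Theta(r):=r^{-2q}\int_{U_r}S\wedge\Theta\wedge(\ddc\rho)^q,$$
and let $\tilde\mu_\Theta$ be the measure $S\wedge\Theta\wedge(\ddc\log\rho)^q$ on $U\setminus V$. As $\delta\to0$, the form $\ddc v_r$ converges boundedly at each point of $U_r$ to $r^{-2}\ddc\rho$. Therefore
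\begin{equation}\label{e:sharp}
\lim_{\delta\to0}G_\Theta(r)=\tilde\nu_\Theta(r)+\tilde\mu_\Theta(U\setminus U_r).
\end{equation}

\begin{lemma}\label{L:Jensen}
Uniformly in $\delta$,
$$G_\Theta'(r)=\frac qr\int\dot v_r\,P\wedge\Theta\wedge(\ddc v_r)^{q-1}+O\big(1+M(r)\big).$$
\end{lemma}

\begin{proof}
If $q=0$, then $G_\Theta$ is constant. Otherwise put $\Psi:=\Theta\wedge(\ddc v_r)^{q-1}$, so that
$$rG'_\Theta(r)=q\int S\wedge\ddc\dot v_r\wedge\Psi.$$
In $d\Psi$, $\dc\Psi$ and $\ddc\Psi$, the derivatives fall only on $\Theta$.

Suppose first that $\Theta|_V$ is closed. Then $d\Theta$, $\dc\Theta$ and $\ddc\Theta$ pull back to zero on $V$. By \eqref{e:small} and \eqref{e:bounded}, the form
$$\ddc(\dot v_r\Psi)-\ddc\dot v_r\wedge\Psi=d\dot v_r\wedge\dc\Psi-\dc\dot v_r\wedge d\Psi+\dot v_r\,\ddc\Psi$$
has norm $|\cdot|_r\lesssim r$, and it vanishes outside $U_r$. By \eqref{e:M}, its integral against $S$ is $O(rM(r))$. Next,
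$$\int S\wedge\ddc(\dot v_r\Psi)=\int\dot v_r\,P\wedge\Psi+\int\dot v_r\,(\ddc S-P)\wedge\Psi.$$
The coefficients of $\Psi$ on $U_r$ are $O(r^{2-2q})$, the volume of $U_r$ is $O(r^{2n})$, and $q\le n$. So the last integral is $O(r^2)$, and the formula follows.

There remains $\Theta=\Omega^j$ in case (CL), where $P=0$. Here $(\ddc\Theta)|_V=0$, by hypothesis if $j<\upm$ and for degree reasons if $j\ge l$. As above, $\int\dot v_r\,S\wedge\ddc\Psi=O(rM(r))$. The form $\ddc\dot v_r\wedge\Psi-\dot v_r\,\ddc\Psi$ is the $(N,N)$-component of $d\Gamma$, where $\Gamma:=\dc\dot v_r\wedge\Psi-\dot v_r\,\dc\Psi$. The form $\Gamma$ vanishes outside $U_r$ and has coefficients $O(r^{1-2q})$, and $dS$ is bounded on $U_r$. Thus $\int S\wedge d\Gamma=O(r^{2n+1-2q})=O(r)$.
\end{proof}

\section{Almost monotonicity and finiteness of the mass indicator}\label{S:finite}

\begin{proposition}\label{P:main}
The following assertions hold.
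\begin{enumerate}
\item $M(r)\lesssim1$.
\item The measure $\tilde\mu_\Theta$ has finite total variation, and $\tilde\nu_\Theta(r)$ has a finite limit $\tilde\nu_\Theta(0)$ as $r\to0$.
\item If $\ddc T=0$, then $\tilde\nu_\Theta(r)=\tilde\nu_\Theta(0)+\tilde\mu_\Theta(U_r\setminus V)+O(r)$.
\end{enumerate}
The constants depend on $T$ only through bounds on its mass on $U$ and its Lipschitz norm on $W$.
\end{proposition}

\begin{proof}
Let $e:=N-\lowm=\min(n,N)$, and consider
$$F(r):=\int S\wedge\Omega^\lowm\wedge\eta_r^e\ge0,\qquad E(r):=\frac er\int\dot v_r\,P\wedge\Omega^\lowm\wedge\eta_r^{e-1}\ge0,$$
with $E=0$ if $e=0$. We have $F=\sum_i\binom eic^iG_{\Omega^{\lowm+i}}$, so Lemma \ref{L:Jensen} gives
$$F'=E+O(1+M).$$
For any $(1,1)$-form $\eta\ge\Omega$ and any $i\ge0$, the binomial formula and $\pm\Theta\lesssim\Omega^j$ give
\begin{equation}\label{e:dominate}
\pm\,\Theta\wedge(\eta-c\Omega)^i\lesssim\Omega^\lowm\wedge\eta^{i+j-\lowm}.
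\end{equation}
Taking $\eta=\eta_r$ and $i=q-1$, we get $|G'_\Theta|\lesssim E+1+M$ from Lemma \ref{L:Jensen}. Eliminate $E$ and integrate. For $0<s<r\le r_0$ we obtain, with $C$ independent of $\delta$,
\begin{equation}\label{e:monotone}
0\le C^{-1}|G_\Theta(r)-G_\Theta(s)|\le F(r)-F(s)+C\int_s^r(1+M(t))\,dt.
\end{equation}
Now let $\delta\to0$, and keep the names $F$ and $G_\Theta$ for the limits. Then \eqref{e:monotone} still holds, $G_\Theta$ is given by \eqref{e:sharp}, and
\begin{equation}\label{e:F}
F(r)=\int_{U_r}S\wedge\Omega^\lowm\wedge g_r^e+\int_{U\setminus U_r}S\wedge\Omega^\lowm\wedge\hat\alpha^e.
\end{equation}

Since $(\ddc|z|^2)^{n+1}=0$, each nonzero term of $\gamma_r^N$ contains $(\ddc|w|^2)^\lowm$. Hence
\begin{equation}\label{e:gN}
g_r^N\lesssim\Omega^\lowm\wedge g_r^e\qquad\text{on }U_{2r},
\end{equation}
and so $M\lesssim F$. Inequality \eqref{e:monotone} with $r=r_0$ now gives $M(s)\lesssim1+\int_s^{r_0}M$. The function $M$ is locally bounded on $(0,r_0]$, so Gronwall's lemma proves (1).

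By (1) and \eqref{e:monotone}, the nonnegative function $F(r)+C'r$ is increasing for some $C'$. So $F$ has a finite limit at $0$, and by \eqref{e:monotone} so does $G_\Theta$. As $F$ is bounded, \eqref{e:F} shows that the positive measure $S\wedge\Omega^\lowm\wedge\hat\alpha^e$ is finite on $U\setminus V$. A multiple of it dominates $|\tilde\mu_\Theta|$, by \eqref{e:dominate} with $\eta=\hat\alpha$ and $i=q$. Assertion (2) now follows from \eqref{e:sharp}.

If $P=0$, Lemma \ref{L:Jensen} and (1) give $|G_\Theta(r)-G_\Theta(s)|\lesssim r-s$. Letting $s\to0$ proves (3).
\end{proof}

\section{The generalized Lelong numbers: proof of Theorem \ref{T:A}}\label{S:Lelong}

Fix an extension $\Theta$ of $\theta$.

\begin{proof}[Proof of assertion (1)]
The form $T-S$ is continuous near $\overline B$. So $A_r^*\tau_*(T-S)\to\pi^*((T-S)|_V)$ uniformly on $\Tube(B,1)$, and
\begin{equation}\label{e:smooth}
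\nu(T-S,\theta,r)\longrightarrow\int_{\Tube(B,1)}\pi^*\big((T-S)|_V\wedge\theta\big)\wedge\beta^q.
\end{equation}

We turn to $S$. Put $r_\pm:=r\pm Cr^{3/2}$ with $C$ large. By Lemma \ref{L:compare}, $U_{r_-}\subset Y_r\subset U_{r_+}$ on $\supp S$. The integral of $S\wedge\Omega^\lowm\wedge g_r^e$ over the shell $U_{r_+}\setminus U_{r_-}$ is a fixed linear combination of the numbers
$$(r_+/r)^{2(N-i)}\,\tilde\nu_{\Omega^i}(r_+)-(r_-/r)^{2(N-i)}\,\tilde\nu_{\Omega^i}(r_-),\qquad\lowm\le i\le N.$$
These tend to $0$ by Proposition \ref{P:main}(2). By \eqref{e:trace} and \eqref{e:gN}, replacing $U_r$ by $Y_r$ in the definition of $\tilde\nu_\Theta(r)$ therefore changes it by $o(1)$. By \eqref{e:cmp1} and Proposition \ref{P:main}(1), the resulting integral is $\nu(S,\theta,r)+O(r^{1/2})$. Hence $\nu(S,\theta,r)\to\tilde\nu_\Theta(0)$. Neither this limit nor the one in \eqref{e:smooth} involves $\tau$.
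\end{proof}

\begin{proof}[Proof of assertion (2)]
Let $\mu:=S\wedge\tau^*(\pi^*\theta\wedge\alpha^q)$ on $U\setminus V$. Apply \eqref{e:cmp2} with $\epsilon=0$ on dyadic shells, and use \eqref{e:M} and $M\lesssim1$. This gives
\begin{equation}\label{e:mu}
|\mu-\tilde\mu_\Theta|(U_r\setminus V)\lesssim r^{1/2},
\end{equation}
so $\mu$ has finite total variation. The coefficients of $\alpha$ are $O(|z|^{-1})$, except for its $dz\wedge d\bar z$ part, which is $O(|z|^{-2})$ and has rank $n-1$. As $q\le n$, the form $\alpha^q=O(|z|^{1-2n})$ is locally integrable. This handles $T-S$, and the absolute convergence follows.

For $\epsilon\ge0$ we have
$$(\varphi+\epsilon^2)^{q+1}\alpha_\epsilon^q=(\varphi+\epsilon^2)\beta^q-q\,d\varphi\wedge\dc\varphi\wedge\beta^{q-1}.$$
Subtracting the case $\epsilon=0$ yields
\begin{equation}\label{e:identity}
\alpha_\epsilon^q=\frac{\epsilon^2}{(\varphi+\epsilon^2)^{q+1}}\,\beta^q+\Big(\frac\varphi{\varphi+\epsilon^2}\Big)^{q+1}\alpha^q,
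\end{equation}
where the last term is read as $0$ on $V$. Integrate against $\tau_*T\wedge\pi^*\theta$ over $\Tube(B,r)$, and let $\epsilon\to0$. The last term gives $\kappa^\bullet(T,\theta,r)$ by dominated convergence. By Fubini's theorem, the first term contributes
$$\frac{\epsilon^2r^{2q}\,\nu(T,\theta,r)}{(r^2+\epsilon^2)^{q+1}}+\int_0^{r^2/\epsilon^2}\nu(T,\theta,\epsilon\sqrt x)\,\frac{(q+1)x^q\,dx}{(1+x)^{q+2}}.$$
The kernel has integral $1$ on $(0,\infty)$, so this tends to $\nu(T,\theta)$ by assertion (1).
\end{proof}

\begin{proof}[Proof of assertion (3)]
It suffices to treat small $r$. Form $v_r$ on $\E$, with $\varphi$ in place of $\rho$, and put $G(r):=\int_{\Tube(B,\bfr)}\tau_*T\wedge\pi^*\theta\wedge(\ddc v_r)^q$. The current $\tau_*T$ is closed, and is continuous near $\partial B$. By Stokes' formula,
$$rG'(r)=q\int_{\pi^{-1}(\partial B)}\tau_*T\wedge\pi^*\theta\wedge\dc\dot v_r\wedge(\ddc v_r)^{q-1}=O(r^{2n+1-2q})=O(r).$$
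So $G(r)-G(s)=O(r)$, uniformly in $\delta$. As in \eqref{e:sharp}, $G(r)$ tends to $\nu(T,\theta,r)-\kappa^\bullet(T,\theta,r)+\kappa^\bullet(T,\theta,\bfr)$ when $\delta\to0$.
\end{proof}

\begin{proof}[Proof of assertion (4)]
We use $\kappa=\nu+\kappa^\bullet$. By the Arzel\`a--Ascoli theorem, $(1-\chi)T_a\to(1-\chi)T$ uniformly near $\overline B$. Their contributions converge, by \eqref{e:smooth} and the integrability of $\alpha^q$. By Proposition \ref{P:main}(3) and \eqref{e:mu}, the contribution of $S$ is, for $s<r/2$,
$$\tilde\nu_\Theta(0)+\mu(Y_r\setminus V)=\tilde\nu_\Theta(s)+\mu(Y_r\setminus U_s)+O(s^{1/2}).$$
The same holds for $\chi T_a$, with an error uniform in $a$. Choose $r$ and $s$ so that $S$ has no mass on $\{\varphi\circ\tau=r^2\}$ or on $\{\rho=s^2\}$; this excludes countably many values. Since the currents $\chi T_a$ are positive, the two main terms on the right converge as $a\to\infty$. Now let $s\to0$.
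\end{proof}

\section{Application to intersection theory}\label{S:intersection}

We work in the setting of Subsection \ref{SS:second}. The ambient manifold is $X^m$, so $n=(m-1)k$, $\lowm=k-p$, $N=n+\lowm$, and $S=\T$ near $\Delta$. We use the charts $w=x^{(1)}$, $z=(x^{(i)}-x^{(1)})_{i\ge2}$ induced by charts of $X$. Put
$$Q(r):=\int_{U_r}\T\wedge\Omega^{\lowm+1}\wedge g_r^{n-1}\ge0,\qquad\Lambda(r):=\int_0^rQ(t)\,\frac{dt}t.$$
Expanding $g_r^{n-1}$ gives $Q=\sum_{j=\lowm+1}^Nb_j\tilde\nu_{\Omega^j}$, where $b_j:=\binom{n-1}{N-j}c^{j-\lowm-1}>0$. In particular $Q$ has a limit $Q(0)$ at $0$.

\subsection{A Dini criterion}

\begin{proposition}\label{P:Dini}
If $\Lambda(r)<\infty$ for some $r>0$, then $R=T_1\curlywedge\cdots\curlywedge T_m$ exists. Moreover, let $\phi$ be a real test $(\lowm,\lowm)$-form in a chart of $X$. There are test forms $\Phi_r$ on $X^m$ and a constant $C$, all independent of the currents, such that for small $r$,
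\begin{equation}\label{e:rate}
|\langle R,\phi\rangle-\langle\T,\Phi_r\rangle|\le C\Lambda(Cr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta$, and form $v_r$ in the chart with $|z|^2$ in place of $\rho$. Then $v_r$ is plurisubharmonic, and $(\ddc v_r)^n$ is supported in $\{|z|\le r\}$ and has integral $2^n$ over $\C^n$. Put $\Phi_r:=2^{-n}\phi(w)\wedge(\ddc v_r)^n$, so that $\Phi_r=A_\lambda^*\Phi_1$ for $|\lambda|=1/r$. Since $\T$ is closed,
$$r\frac d{dr}\langle\T,\Phi_r\rangle=2^{-n}n\int\dot v_r\,\T\wedge\ddc\phi\wedge(\ddc v_r)^{n-1}=O(Q(Cr)).$$
Here we used $\pm\ddc\phi\lesssim\Omega^{\lowm+1}$, and $0\le\ddc v_r\lesssim g_{Cr}$ on $\{|z|\le r\}\subset U_{Cr}$. So $\langle\T,\Phi_r\rangle$ has a limit as $r\to0$, and differs from it by $O(\Lambda(Cr))$.

By Proposition \ref{P:main}(1), the positive closed currents $(A_\lambda)_*\T$, defined in the chart, have locally bounded mass as $\lambda\to\infty$. Let $\T_\infty$ be a limit value. The finiteness of $\Lambda$ forces $Q(0)=0$, whence
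$$\T_\infty\wedge(\ddc|w|^2)^{\lowm+1}\wedge\gamma_1^{n-1}=0.$$
By positivity, only one term of the expansion of $\T_\infty\wedge\gamma_t^N$ survives, and $\T_\infty\wedge\gamma_t^N=t^{-2n}\,\T_\infty\wedge\gamma_1^N$ for all $t>0$. Take a monomial test form with $i<2n$ factors among the $dz$ and $d\bar z$. Its norm for $\gamma_t$ is $O(t^i)$, so by \eqref{e:trace} its pairing with $\T_\infty$ is $O(t^{i-2n})$. Letting $t\to\infty$ shows that the pairing is zero.

Thus $\T_\infty$ contains no $dz$ or $d\bar z$. Being closed, it has coefficients independent of $z$. So $\T_\infty=\pi^*R$ with $R$ positive closed (cf.\ \cite[Lemma 3.4]{DS}), and
$$\langle R,\phi\rangle=\langle\T_\infty,\Phi_1\rangle=\lim_{r\to0}\langle\T,\Phi_r\rangle.$$
This determines $R$. Hence $(A_\lambda)_*\T\to\pi^*R$, and \eqref{e:rate} holds.

Finally, $(A_\lambda)_*\tau_*\T=(\tau_\lambda)_*(A_\lambda)_*\T$ has the same limit, because $\tau_\lambda\to\mathrm{id}$ locally in $\Cc^1$ and the masses are locally bounded. This family is globally defined, so the local currents $R$ glue.
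\end{proof}

\subsection{Verification of the criterion}
For $\epsilon\ge0$, consider the following measures near $\Delta$, taken outside $\Delta$ when $\epsilon=0$:
$$\sigma_\epsilon:=\T\wedge\Omega^{\lowm+1}\wedge\big(c\Omega+\ddc\log(\rho+\epsilon^2)\big)^{n-1},\qquad\mu_\epsilon:=\sum_{j\in J}b_j\,\T\wedge\tau^*(\pi^*\omega^j\wedge\alpha_\epsilon^{N-j}).$$
The measure $\sigma_\epsilon$ is positive, by Lemma \ref{L:rho} and formula \eqref{e:ddcv} with $\psi(t)=t/(1+t)$.

\begin{lemma}\label{L:link}
With constants depending on $\T$ only through a bound on its mass:
\begin{enumerate}
\item $Q(0)=\sum_{j\in J}b_j\,\nu(\T,\omega^j)$.
\item $\int_{U_r}L\,d|\sigma_\epsilon-\mu_\epsilon|\lesssim r^{1/3}$ for $0\le\epsilon\le r$.
\item If $Q(0)=0$, then $\Lambda(r)\le\int_{U_r}L\,d\sigma_0+O(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j>\lowm$ with $j\notin J$, so that $j>k-p_i$ for some $i$. The pull-back of $\omega^j$ from the $i$-th factor of $X^m$ extends $\omega^j$, and its product with $\T$ is zero. Apply Lemma \ref{L:compare} to this extension and to $\Omega^j$. We see that the terms of index $j$ in $Q$ and in $\sigma_\epsilon$ are bounded by the errors in \eqref{e:cmp1} and \eqref{e:cmp2}. In particular $\tilde\nu_{\Omega^j}(0)=0$. For $j\in J$ we have $\tilde\nu_{\Omega^j}(0)=\nu(\T,\omega^j)$ by Section \ref{S:Lelong}. This proves (1). Using \eqref{e:cmp2} also for $j\in J$, we get
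\begin{equation}\label{e:err}
|\sigma_\epsilon-\mu_\epsilon|\lesssim s^{1/2}\,\T\wedge g_s^N\qquad\text{on }\{s^2\le\rho+\epsilon^2<4s^2\}.
\end{equation}

Since $N\ge k$ and $p_1\ge1$, we have $\T\wedge(\ddc|w|^2)^N=0$. So $\T\wedge\gamma_s^N\le(t/s)^2\,\T\wedge\gamma_t^N$ for $t\le s$. As $M\lesssim1$, the measure $\T\wedge g_s^N$ gives mass $O(t^2/s^2)$ to $U_t$. Summing over dyadic $t$ gives $\int_{U_{2s}}L\,\T\wedge g_s^N\lesssim|\log s|$. Multiply \eqref{e:err} by $L$ and sum over dyadic $s\le2r$. The result is $O(r^{1/2}|\log r|)$, which proves (2).

If $Q(0)=0$, then $Q(t)=\sigma_0(U_t)+O(t)$ by Proposition \ref{P:main}(3). By Fubini's theorem,
$$\Lambda(r)=\int_{U_r}\log(r/\sqrt\rho)\,d\sigma_0+O(r).$$
Since $\log(r/\sqrt\rho)\le L$ for small $r$, this proves (3).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:B}]
The hypothesis on $\kappa^\bullet$ bounds the integrals of $L\,d\mu_0$ over $Y_r\cap\{\varphi\circ\tau>s^2\}$ from above as $s\to0$. By Lemma \ref{L:link}(2), the same is true for the positive measure $L\,d\sigma_0$, which is therefore finite near $\Delta$. The hypothesis on $\nu$ and Lemma \ref{L:link}(1) give $Q(0)=0$. So $\Lambda(r)<\infty$ by Lemma \ref{L:link}(3), and Proposition \ref{P:Dini} applies.
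\end{proof}

\section{Continuity of the Dinh--Sibony product}\label{S:continuity}

\begin{proof}[Proof of Theorem \ref{T:C}]
We have $\T_a\to\T$. So the masses are bounded, and the constants in Lemma \ref{L:link} are uniform in $a$. We mark with an index $a$ the objects attached to $\T_a$, and put $\vartheta:=\sum_{j\in J}b_j\vartheta_j$. Since $U_{r/2}\subset Y_r\subset U_{2r}$, Lemma \ref{L:link}(2) gives
\begin{equation}\label{e:uniform}
\limsup_{\epsilon\to0}\int_{U_{r/2}}L\,d\sigma_{\epsilon,a}\le\vartheta(r)+O(r^{1/3}).
\end{equation}
On $U_\epsilon$ we have $x:=\epsilon^2/(\rho+\epsilon^2)\ge1/2$. Identity \eqref{e:identity}, with $q=1$ and $\rho$ in place of $\varphi$, shows that on $U_\epsilon$
$$c\Omega+\ddc\log(\rho+\epsilon^2)=x^2g_\epsilon+(1-x)^2\hat\alpha+2x(1-x)c\Omega\ge g_\epsilon/4.$$
Hence \eqref{e:uniform} implies that $|\log\epsilon|\,Q_a(\epsilon)$ stays bounded as $\epsilon\to0$, and so $Q_a(0)=0$. Fatou's lemma in \eqref{e:uniform} and Lemma \ref{L:link}(3) then give
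$$\Lambda_a(r/2)\le\vartheta(r)+O(r^{1/3}).$$
Since $U_t$ is open and the measures are positive, $Q(t)\le\liminf_aQ_a(t)$. By Fatou's lemma again, $\Lambda$ satisfies the same bound.

By Proposition \ref{P:Dini}, the products $R_a$ and $R$ exist. For fixed $r$ we have $\langle\T_a,\Phi_r\rangle\to\langle\T,\Phi_r\rangle$. So \eqref{e:rate} yields
$$\limsup_{a\to\infty}|\langle R_a-R,\phi\rangle|\le C\Lambda(Cr)+C\sup_a\Lambda_a(Cr).$$
The right-hand side tends to $0$ with $r$. Hence $R_a\to R$.
\end{proof}

\end{document}
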